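\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title[Distributional TC and curvature]{Distributional topological complexity and nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\dTC(M)\ge d+\rho$ for every closed nonpositively curved $d$-manifold $M$, where $\rho$ is the maximal rank of its Ricci tensor. Hence $\dTC(M)=\TC(M)=2d$ if the Ricci curvature is negative at one point, and in particular if $\chi(M)\ne0$. The same method gives
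$$\dTC(\Gamma)=\TC(\Gamma)=2\cd(\Gamma)$$
for all torsion free uniform lattices in semisimple groups over local fields. We also compute both invariants for all nilmanifolds, and we show that positive simplicial volume does not force $\TC$ to be maximal.
\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\TC(Z)$ measures the discontinuity of motion planning in a space $Z$~\cite{Fa}. For aspherical spaces it is an invariant of the fundamental group, $\TC(\Gamma)=\TC(B\Gamma)$, which lies between $\cd(\Gamma)$ and $2\cd(\Gamma)$. The LS-category of $B\Gamma$ equals $\cd(\Gamma)$ by the Eilenberg--Ganea theorem, but $\TC(\Gamma)$ is hard to find even for classical groups.

The known computations for closed aspherical manifolds mostly rely on small centralizers or on special cohomology classes. Farber and Mescher~\cite{FM} determined $\TC$ of torsion free hyperbolic groups up to one. Dranishnikov~\cite{Dr1} showed that it equals $2\cd(\Gamma)$ for noncyclic $\Gamma$, and Li~\cite{Li} extended this to certain toral relatively hyperbolic groups. Grant and Mescher~\cite{GM} proved maximality for symplectically atoroidal manifolds. Among irreducible compact locally symmetric spaces these results cover rank one and the Hermitian case. For nilpotent groups Grant~\cite{Gr} found an upper bound in terms of the center.

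Our tool is the randomized version of $\TC$ due to Dranishnikov--Jauhari~\cite{DJ} and Knudsen--Weinberger~\cite{KW}. Let $\mathcal B_{n+1}(P(Z))$ be the space of probability measures on the path space of a metric space $Z$ with at most $n+1$ points in the support, with the L\'evy--Prokhorov metric. Then $\dTC(Z)\le n$ means that some continuous map $Z\times Z\to\mathcal B_{n+1}(P(Z))$ assigns to each pair $(a,b)$ a measure on paths from $a$ to $b$. One has $\dTC\le\TC$.

In~\cite{Dr2} Dranishnikov computed $\dTC$ for $\Z_p$ and for nonorientable surfaces of genus $g>3$, and gave a formula for free products. The equality $\dTC=\TC$ is now known for torsion free hyperbolic and nilpotent groups~\cite{Dr3} and for further classes~\cite{JK}. We use measures to obtain lower bounds which are new for $\TC$ itself. The point is that in nonpositive curvature a measure has a barycenter.

For a Riemannian manifold $M$ let $\rho(M)$ be the maximum over $x\in M$ of the rank of the Ricci tensor $\Ric_x$. Here is the main result.

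\medskip
{\bf Theorem A.} (Theorem~\ref{main}) {\em Let $M$ be a closed $d$-manifold of nonpositive sectional curvature. Then
$$\dTC(M)\ge d+\rho(M).$$
If the metric is real analytic, then $\dTC(M)\ge 2d-k$, where $k$ is the rank of the maximal normal abelian subgroup of $\pi_1(M)$.}
\medskip

Thus $\dTC(M)=\TC(M)=2d$ if the Ricci curvature is negative at a single point. This applies whenever $\chi(M)\neq 0$, and to all compact locally symmetric manifolds of noncompact type. In the analytic case the value $2d-k$ is attained by a finite cover of $M$. The method extends beyond manifolds.

\medskip
{\bf Theorem B.} (Theorem~\ref{buildings}, Corollary~\ref{lattices}) {\em For every torsion free uniform lattice $\Gamma$ in a finite product of semisimple algebraic groups over local fields,
$$\dTC(\Gamma)=\TC(\Gamma)=2\cd(\Gamma).$$
The same holds for torsion free groups acting properly and cocompactly on regular thick Euclidean buildings.}
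\medskip

Next we show that Grant's upper bound is exact for nilpotent groups. We write $h$ for the Hirsch length and $\mathcal Z(\Gamma)$ for the center.

\medskip
{\bf Theorem C.} (Theorem~\ref{nil}) {\em For every finitely generated torsion free nilpotent group,}
$$\dTC(\Gamma)=\TC(\Gamma)=2h(\Gamma)-h(\mathcal Z(\Gamma)).$$

Capovilla, L\"oh and Moraschini~\cite{CLM} asked for which spaces $\TC(Z)$ is bounded below by the amenable category of $Z\times Z$. Such a bound would make $\TC$ maximal for every closed manifold of positive simplicial volume. It does not hold in general.

\medskip
{\bf Theorem D.} (Theorem~\ref{volume}) {\em For every $d\ge5$ there is a closed orientable $d$-manifold $N$ with positive simplicial volume and $\TC(N)<2d$.}
\medskip

The proof of Theorem A has a topological step and a local step. The first (Theorem~\ref{balanced}) says that any two points of $M$ are joined by at most $\dTC(M)+1$ weighted geodesics whose velocities are in equilibrium at both ends. The second (Theorem~\ref{local}) bounds the number of such geodesics from below. The combination of barycenters with a degree argument goes back to Besson, Courtois and Gallot~\cite{BCG}.

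\section{Preliminaries}

Manifolds and complexes whose complexity is considered are connected, and groups are countable.

\subsection{The topological complexity}
We use the reduced convention: $\TC(Z)\le n$ if $Z\times Z$ is covered by $n+1$ open sets on each of which the two projections to $Z$ are homotopic. We have $\TC(Z)\le2\dim Z$ and $\TC(Z\times Z')\le\TC(Z)+\TC(Z')$, and $\TC(T^k)=k$ for the $k$-torus~\cite{Fa}. We need two more upper bounds.

\begin{thm}[\cite{Gr}]\label{Grant}
For a torsion free group $\Gamma$ we have $\TC(\Gamma)\le\cd((\Gamma\times\Gamma)/\mathcal Z(\Gamma))$, where the center is embedded diagonally.
\end{thm}

Throughout the paper $G=\Gamma\times\Gamma$ acts on the set $\Gamma$ by $(a,b)g=agb^{-1}$. So the augmentation ideal $I\subset\Z\Gamma$ is a $G$-module. For $\pi_1(Z)=\Gamma$ the crossed homomorphism $(a,b)\mapsto ab^{-1}-1$ defines the {\em canonical class} $\mathfrak v\in H^1(Z\times Z;I)$. It restricts to zero on the diagonal.

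\begin{thm}[\cite{CF}]\label{CF}
Let $Z$ be a finite complex of dimension $d\ge2$. Then $\TC(Z)<2d$ if and only if $\mathfrak v^{2d}=0$ in $H^{2d}(Z\times Z;I^{\otimes 2d})$.
\end{thm}

\subsection{The distributional version}
For a set $S$ let $\Delta(S)$ be the simplex of finitely supported probability measures $\mu=\sum\mu_gg$ on $S$, and let $\Delta(S)^{(n)}$ be its $n$-skeleton. The following is a form of the description of $\dTC$ by covering spaces in~\cite{KW},~\cite{Dr2}.

\begin{prop}\label{equiv}
Let $Z$ be a compact metric ANR with $\dTC(Z)\le n$ and let $\hat Z\to Z$ be a principal $\Gamma$-bundle. Then there is a continuous $G$-map $s:\hat Z\times\hat Z\to\Delta(\Gamma)^{(n)}$ which takes each compact set into $\Delta(S)$ for some finite $S\subset\Gamma$.
\end{prop}
\begin{proof}
Let $\sum\lambda_\gamma\gamma$ be the measure assigned to the image of $(a,b)\in\hat Z\times\hat Z$. The lift of $\gamma$ starting at $a$ ends at $gb$ for a unique $g\in\Gamma$. Let $t_g(a,b)$ be the total weight of the paths with label $g$. The label is locally constant in $(a,b,\gamma)$, so the functions $t_g$ are continuous. The map $t=\sum t_gg$ is equivariant.

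Since $\sum t_g=1$, every point has a neighborhood on which only finitely many $t_g$ exceed $1/(2n+2)$. At each point some $t_g$ is at least $1/(n+1)$. We obtain $s$ by normalizing the functions $\max\{t_g-1/(2n+2),0\}$.
\end{proof}

\subsection{Displacement functions}
Let $\Gamma$ act by isometries on a metric space $X$. For $g\in\Gamma$ and $\mu\in\Delta(\Gamma)$ we define functions on $X\times X$ by
$$f_g(x,y)=\tfrac12\dist(x,gy)^2,\qquad f_\mu=\sum\mu_gf_g .$$
Note that $f_{u\mu}(uw)=f_\mu(w)$ for $u\in G$ and $w\in X\times X$.

Suppose that $X$ is a Hadamard manifold. Then $f_g$ is smooth. We put $v_g=\exp_x^{-1}(gy)\in T_xX$, so that the first component of $\nabla f_g(x,y)$ is $-v_g$. Our sign convention is $\langle R(v,\xi)\xi,v\rangle\le0$.

\begin{lemma}\label{second}
The Hessian of $f_g$ is positive semidefinite. If it vanishes on $\zeta=(\xi,\eta)\in T_xX\oplus T_yX$, then $|\xi|=|\eta|$ and $\langle R(v_g,\xi)\xi,v_g\rangle=0$.
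\end{lemma}
\begin{proof}
Let $\gamma:[0,1]\to X$ be the geodesic from $x$ to $gy$, and let $J$ be the Jacobi field along it with $J(0)=\xi$ and $J(1)=g_*\eta$. By the second variation formula,
$$\Hess f_g(\zeta,\zeta)=\int_0^1\big(|J'|^2-\langle R(\gamma',J)J,\gamma'\rangle\big)\,dt.$$
Both terms are nonnegative. If the integral is zero, then $J$ is parallel and the curvature term vanishes at $t=0$.
\end{proof}

\section{Barycenters of measures on groups}

\subsection{Existence of minima}
In the next two lemmas $\Gamma$ acts properly and cocompactly by isometries on a proper metric space $X$, and $W=X\times X$. For $T\subset\Gamma$ let $G_T\subset G$ be the pointwise stabilizer of $T$. It preserves $f_g$ for each $g\in T$.

\begin{lemma}\label{cocompact}
For a finite, possibly empty, set $T\subset\Gamma$ and $r\ge0$ there is a compact set $D(T,r)\subset W$ such that
$$\{w\in W\mid f_g(w)\le r\text{ for all }g\in T\}\subset G_T\,D(T,r).$$
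\end{lemma}
\begin{proof}
Choose a compact set $D$ with $GD=W$. The set $F$ of all $g$ with $\min_Df_g\le r$ is finite. If $w\in uD$ satisfies the inequalities, then $u^{-1}T\subset F$. There are finitely many maps $T\to F$, and the elements $u$ for which $u^{-1}$ induces a given map lie in one coset $G_Tu_i$. Take $D(T,r)=\bigcup u_iD$.
\end{proof}

We need a bound which stays uniform when some of the weights tend to zero.

\begin{lemma}\label{minima}
For each finite $S\subset\Gamma$ there is a compact set $K_S\subset W$ which contains a minimum point of $f_\mu$ for every $\mu\in\Delta(S)$.
\end{lemma}
\begin{proof}
Put $r_0=0$. Given $r_j$, let $D_j=\bigcup_{T\subset S}D(T,r_j)$, and choose $r_{j+1}\ge r_j$ so that $|S|f_g\le r_{j+1}$ on $D_j$ for all $g\in S$. We take $K_S=D_0\cup\dots\cup D_{|S|}$.

Let $\mu=\sum_{i=1}^l\mu_ig_i$ with $\mu_1\ge\dots\ge\mu_l>0$. By Lemma~\ref{cocompact} the sublevel sets of $f_\mu$ are compact modulo $G_{\supp\mu}$. Hence $f_\mu$ has a minimum point $w$.

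We show by induction on $j$ that $f_{g_i}(w)\le r_j$ for all $i\le j$. Assume this for some $j<l$. Then $uw\in D_j$ for some $u\in G$ which fixes $g_1,\dots,g_j$. The first $j$ terms cancel in the inequality $f_\mu(w)\le f_\mu(uw)$. Therefore
$$\mu_{j+1}f_{g_{j+1}}(w)\le\sum_{i>j}\mu_if_{g_i}(uw)\le\mu_{j+1}r_{j+1},$$
which completes the induction. The case $j=l$ shows that a $G_{\supp\mu}$-translate of $w$ lies in $D_l$. This translate is also a minimum point.
\end{proof}

Minimum points need not be unique, so we use the Moreau--Yosida regularization. For the rest of this section $X$ is a Hadamard manifold of dimension $d$ with an arbitrary isometric action of $\Gamma$. For $\mu\in\Delta(\Gamma)$, $p\in X\times X$ and $\epsilon>0$ the function
$$f_\mu+\tfrac\epsilon2\dist(\,\cdot\,,p)^2$$
is proper and has positive definite Hessian. Let $\Phi_\epsilon(\mu,p)$ be its unique minimum point. The map $\Phi_\epsilon$ is $G$-equivariant. By the implicit function theorem it is continuous on $\Delta(S)\times X\times X$ for finite $S$.

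\begin{lemma}\label{prox}
If $f_\mu$ has a minimum point within distance $r$ of $p$, then $w=\Phi_\epsilon(\mu,p)$ satisfies $\dist(w,p)\le r$ and $|\nabla f_\mu(w)|\le\epsilon r$.
\end{lemma}
\begin{proof}
Compare the values of the regularized function at $w$ and at that minimum point. This gives the first inequality. The second follows from $\nabla f_\mu(w)=\epsilon\exp_w^{-1}(p)$.
\end{proof}

\subsection{Open sets of barycenters}

\begin{thm}\label{local}
Let $\mathcal A\subset\Delta(\Gamma)$ be countable and let $V\subset X\times X$ be open and nonempty. Suppose that every point of $V$ is a critical point of $f_\mu$ for some convex combination $\mu$ of at most $m+1$ elements of $\mathcal A$.

{\rm(1)} If $\Ric_x$ has rank at least $\rho$ for all $(x,y)\in V$, then $m\ge d+\rho$.

{\rm(2)} If $X$ is real analytic with Euclidean de Rham factor of dimension $k$, then $m\ge2d-k$.
\end{thm}
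\begin{proof}
For finite $T\subset\mathcal A$ let $P_T$ be the set of $w\in V$ such that $0$ is in the convex hull of the vectors $\nabla f_\nu(w)$, $\nu\in T$. It is closed in $V$. By the Baire theorem some $P_T$ with $|T|\le m+1$ has nonempty interior. Take a minimal such $T$. Then
$$O=\operatorname{Int}P_T\setminus\bigcup_{T'\subsetneq T}P_{T'}$$
is open and nonempty. By Carath\'eodory's theorem the vectors $\nabla f_\nu(w)$, $\nu\in T$, are affinely independent for $w\in O$. So the barycentric coordinates $\lambda_\nu(w)$ of $0$ are uniquely determined, positive, and smooth on $O$. The measures $\mu(w)=\sum\lambda_\nu(w)\nu$ all have the same support $S$.

We differentiate the identity $\sum\lambda_\nu\nabla f_\nu=0$ at $w=(x,y)\in O$. Let $H$ be the Hessian at $w$ of the fixed function $f_{\mu(w)}$, regarded as an operator. We obtain
\begin{equation}\label{key}
H\zeta=-\sum_{\nu\in T}d\lambda_\nu(\zeta)\,\nabla f_\nu(w).
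\end{equation}
The vectors on the right are linearly dependent, so they span a space of dimension at most $m$. Hence
$$\dim\ker H\ge2d-m.$$
Since the Hessians of the $f_g$ are semidefinite, $\Hess f_g$ vanishes on $\ker H$ for every $g\in S$. By Lemma~\ref{second} the projection $\ker H\to T_xX$ is injective.

We claim that the vectors $v_g$, $g\in S$, span $T_xX$. If $\xi$ is orthogonal to all of them, then $\zeta=(\xi,0)$ is orthogonal to all $\nabla f_\nu(w)$. By~\eqref{key} we get $\langle H\zeta,\zeta\rangle=0$. Then $\xi=0$ by Lemma~\ref{second}.

(1) Let $(\xi,\eta)\in\ker H$. The quadratic form $v\mapsto\langle R(v,\xi)\xi,v\rangle$ is negative semidefinite, so its zero set is a linear subspace. By Lemma~\ref{second} this subspace contains all $v_g$, $g\in S$. Thus the form is zero, and so is its trace $\Ric(\xi,\xi)$. Since $\Ric$ is semidefinite, $\xi\in\ker\Ric_x$. Therefore $2d-m\le\dim\ker H\le d-\rho$.

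(2) Choose $w=(x,y)$ at which the map $\lambda:O\to\Delta(T)$ has maximal rank. Near $w$ the level set $\Lambda$ of $\lambda$ through $w$ is a submanifold of dimension at least $2d-m$. It consists of minimum points of the convex function $f_{\mu(w)}$.

Let $c(t)=(x(t),y(t))$, $t\in\R$, be the geodesic with $c(0)=w$ and $c(1)\in\Lambda\setminus\{w\}$. Then $f_{\mu(w)}\circ c$ is constant on $[0,1]$. Hence $c'(0)=(\xi,\eta)\in\ker H$, so $\xi\ne 0$. Moreover, each of the convex functions $f_g\circ c$, $g\in S$, is affine on $[0,1]$. Being analytic and nonnegative, it is constant on $\R$. So the lines $gy(\cdot)$, $g\in S$, are parallel to the line $x(\cdot)$.

The union $P$ of all lines parallel to $x(\cdot)$ is closed and convex, and it splits isometrically as $\R\times P'$ (\cite{BH}, II.2.14). If $(x',y)\in O$, then $x'$ minimizes a convex combination of the functions $\dist(\cdot,gy)^2$, $g\in S$. The nearest point projection to $P$ strictly decreases these functions outside $P$, so $x'\in P$. Thus $P$ is a neighborhood of $x$, and $\xi$ extends to a parallel vector field near $x$.

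On a simply connected analytic manifold the local holonomy group is the full holonomy group (\cite{KN}, II.10). Hence $\xi$ is tangent to the Euclidean factor. We have shown that $\exp_w^{-1}(\Lambda)$ lies in a linear subspace of $\ker H$ of dimension at most $k$. So $2d-m\le k$.
\end{proof}

\section{$\dTC$ of nonpositively curved manifolds}

In this section $M=X/\Gamma$ is a closed $d$-manifold of nonpositive sectional curvature with universal cover $X$. We say that a finite complex $Z$ {\em dominates} $M$ if some map $\phi:Z\to M$ is nonzero on $H_d(-;\mathbb F)$ for some field $\mathbb F$. For example, $M$ and all connected sums $M\#N$ dominate $M$, with $\mathbb F=\Z_2$.

\begin{thm}\label{balanced}
Suppose that $Z$ dominates $M$ and $\dTC(Z)\le n$. Then every point of $X\times X$ is a critical point of $f_\mu$ for some $\mu\in\Delta(\Gamma)^{(n)}$.
\end{thm}
\begin{proof}
Let $\hat Z\to Z$ be the pull-back of $X\to M$, and let $\psi:\hat Z\times\hat Z\to X\times X$ be the $G$-map covering $\phi\times\phi$. It is proper. Let $s$ be given by Proposition~\ref{equiv}.

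Choose a compact set $D\subset\hat Z\times\hat Z$ whose $G$-translates cover, and a finite $S$ with $s(D)\subset\Delta(S)$. Let $r$ be the diameter of $\psi(D)\cup K_S$. By Lemma~\ref{minima} and equivariance, $f_{s(p)}$ has a minimum point within distance $r$ of $\psi(p)$ for every $p$.

The $G$-map $\psi_\epsilon(p)=\Phi_\epsilon(s(p),\psi(p))$ is equivariantly homotopic to $\psi$ along geodesics. So it covers a map $Z\times Z\to M\times M$ homotopic to $\phi\times\phi$. This map is nonzero on $H_{2d}(-;\mathbb F)$, hence surjective. Therefore $\psi_\epsilon$ is surjective.

Given $w\in X\times X$, choose $p_\epsilon$ with $\psi_\epsilon(p_\epsilon)=w$. By Lemma~\ref{prox},
$$\dist(w,\psi(p_\epsilon))\le r\qquad\text{and}\qquad|\nabla f_{s(p_\epsilon)}(w)|\le\epsilon r.$$
Since $\psi$ is proper, the points $p_\epsilon$ have an accumulation point $p$ as $\epsilon\to0$. Then $\nabla f_{s(p)}(w)=0$.
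\end{proof}

We recall two theorems of Eberlein~\cite{Eb}. The dimension $k$ of the Euclidean de Rham factor of $X$ equals the rank of the maximal normal abelian subgroup of $\Gamma$. Also, some finite cover of $M$ is diffeomorphic to a product $T^k\times M_1$.

\begin{thm}\label{main}
If $Z$ dominates $M$, then $\dTC(Z)\ge d+\rho(M)$. If in addition $M$ is real analytic, then $\dTC(Z)\ge2d-k$.
\end{thm}
\begin{proof}
The set $U\subset X$ where the Ricci tensor has maximal rank is open. By Theorem~\ref{balanced} we may apply Theorem~\ref{local} with $V=U\times X$, with $m=\dTC(Z)$, and with the set of Dirac measures as $\mathcal A$.
\end{proof}

\begin{cor}\label{maximal}
The equality $\dTC(Z)=\TC(Z)=2d$ holds for $Z=M$, and for every $d$-dimensional complex $Z$ that dominates $M$, in each of the following cases:

{\rm(a)} the Ricci curvature of $M$ is negative at some point;

{\rm(b)} $M$ is locally symmetric of noncompact type;

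{\rm(c)} $\chi(M)\ne0$;

{\rm(d)} $M$ is real analytic and $\Gamma$ has no nontrivial normal abelian subgroup.
\end{cor}
\begin{proof}
Cases (a) and (d) follow from Theorem~\ref{main}, and (b) implies (a). We check that (c) implies (a).

Let $\Ric(\xi,\xi)=0$ with $\xi\ne0$. Then $\langle R(\xi,v)v,\xi\rangle=0$ for all $v$, and so $R(\xi,v)v=0$ by semidefiniteness. Hence $\langle R(\xi,u)v,w\rangle$ is alternating in $u,v,w$. By the first Bianchi identity it is zero. Thus $\xi$ annihilates all curvature forms, and the Gauss--Bonnet integrand vanishes at this point. If this happens at every point, then $\chi(M)=0$.
\end{proof}

For $d=2$ we recover the equality $\dTC=4$ for all closed surfaces with $\chi<0$ from~\cite{DJ},~\cite{Dr2},~\cite{Dr3}.

\begin{cor}
If $M$ is real analytic, then it has a finite cover $M'$ with $\dTC(M')=\TC(M')=2d-k$.
\end{cor}
\begin{proof}
For $M'=T^k\times M_1$ the product inequality gives $\TC(M')\le k+2(d-k)$. Theorem~\ref{main} applied to $M'$ gives the opposite inequality.
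\end{proof}

The passage to a cover is necessary, since the Klein bottle has $\TC=4$~\cite{CV1}.

\section{$\dTC$ of discrete groups}

\subsection{Lattices}
Let $B$ be a Euclidean building whose Coxeter complex is $\Sigma=\R^e$, with compact chambers. Products of buildings are allowed. We call $B$ {\em regular and thick} if the number of chambers containing a panel is finite, is at least $3$, and depends only on the type of the panel.

A map from a set $E$ of chambers of $\Sigma$ to the chambers of $B$ is called {\em isometric} if it preserves the Weyl distance. A wall {\em cuts} $E$ if $E$ has chambers on both of its sides. The convex hull of $E$ is the intersection of the half-apartments that contain $E$. We use two standard facts (\cite{AB}, Chapter 5).

(i) An isometric map on $E$ extends to an isometry of $\Sigma$ onto an apartment. The extension is unique on the convex hull of $E$.

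(ii) Suppose that $u\in E$ is adjacent to $u'$ across a wall which does not cut $E$. Then an isometric map $\beta$ on $E$ remains isometric if we send $u'$ to any chamber other than $\beta(u)$ that contains the corresponding panel of $\beta(u)$.

\begin{lemma}\label{random}
Let $B$ be regular and thick, and let $\Omega$ be a finite set of chambers of $\Sigma$. There is a finitely supported probability distribution on isometric maps $\alpha:\Sigma\to B$ with the following property. Any two chambers of $\Omega$ separated by $m$ walls can be ordered as $u,u'$ so that
$$\Prob\big(\alpha(u')=c'\mid\alpha(u)=c\big)\le2^{-m/2}$$
for every chamber $c'$ and every possible value $c$ of $\alpha(u)$.
\end{lemma}
\begin{proof}
Fix a chamber $u_0$ and its image $\alpha(u_0)$. Suppose that $\alpha$ is defined on the convex hull $\Omega_{i-1}$ of $u_0,\dots,u_{i-1}$. Let $u_i$ be a chamber outside $\Omega_{i-1}$ at minimal gallery distance from $u_0$. It is adjacent to a chamber of $\Omega_{i-1}$ across a wall $H_i$ which does not cut $\Omega_{i-1}$.

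By (ii) there are $q_i\ge2$ choices for $\alpha(u_i)$. By regularity $q_i$ does not depend on the earlier choices. We choose uniformly at random and extend to $\Omega_i$ by (i). The walls which cut $\Omega_i$ are exactly $H_1,\dots,H_i$. We stop when $\Omega\subset\Omega_i$ and extend to $\Sigma$ in any way.

Let $u_0\in E\subset\Omega\cup\{u_0\}$, and let $\beta$ be an isometric map on $E$ with $\beta(u_0)=\alpha(u_0)$. Suppose that $\alpha|_{\Omega_{i-1}}$ and $\beta$ together define an isometric map. If $H_i$ does not cut $E$, then by (ii) and (i) this remains true after any choice at step $i$. If $H_i$ cuts $E$, then $u_i$ lies in the convex hull of $\Omega_{i-1}\cup E$, and by (i) it remains true after exactly one choice. Hence
$$\Prob(\alpha|_E=\beta)=\prod_{H_i\text{ cuts }E}q_i^{-1}.$$
Order the two given chambers so that at least $m/2$ walls separate $u'$ from both $u$ and $u_0$. Now compare the products for $E=\{u_0,u\}$ and $E=\{u_0,u,u'\}$.
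\end{proof}

\begin{thm}\label{buildings}
Let a torsion free group $\Gamma$ act by isometries on a Hadamard manifold $X$ of dimension $d\ge0$ and on a regular thick Euclidean building $B$ of dimension $e\ge 1$. If the diagonal action on $X\times B$ is proper and cocompact, then
$$\dTC(\Gamma)\ge 2e+d+\rho(X).$$
\end{thm}
\begin{proof}
The quotient $(X\times B)/\Gamma$ is a compact ANR and a model for $B\Gamma$. Let $n=\dTC(\Gamma)$ and let $s:(X\times B)^2\to\Delta(\Gamma)^{(n)}$ be given by Proposition~\ref{equiv}. We keep the notation $f_\mu$ for the functions on $X\times X$. The analogous function on $(X\times B)^2$ is the sum of $f_\mu$ and a function on $B\times B$. So Lemma~\ref{minima}, applied to $X\times B$, and cocompactness give $r$ such that for all $z=(x,b)$ and $z'=(x',b')$:
\begin{itemize}
\item $f_{s(z,z')}$ has a minimum point within distance $r$ of $(x,x')$;
\item if $s_g(z,z')>0$, then $\dist(z,gz')\le r$.
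\end{itemize}
Choose $o\in X$ where the Ricci tensor has maximal rank. Let $D\subset X$ and $D'\subset X\times X$ be the closed balls of radius $r+1$ about $o$ and $(o,o)$. Let $Q=[-L,L]^e\subset\Sigma$. Two apartments $\alpha,\beta:\Sigma\to B$ define a map
$$t:D'\times Q\times Q\to\Delta(\Gamma)^{(n)},\quad t(x,y,a,b)=s\big((x,\alpha(a)),(y,\beta(b))\big).$$

{\em Step 1. For large $L$ the apartments can be chosen so that, for each $g$, the projection of the set $\{t_g>0\}$ to $Q\times Q$ has diameter at most $L/2$.}

Fix $\beta$. Choose $\alpha$ at random by Lemma~\ref{random}, with $\Omega$ the set of chambers meeting $Q$. Say that $g$ {\em matches} $(u,v)\in\Omega^2$ if the sets $D\times\alpha(u)$ and $g(D\times\beta(v))$ are within distance $r$.

Given $\alpha(u)$ and $v$, at most $C$ elements $g$ match $(u,v)$, because the action is proper and cocompact. Given $g$ and $v'$, at most $C$ values of $\alpha(u')$ allow $g$ to match $(u',v')$. Here $C$ does not depend on $L$. So if $u$ and $u'$ are separated by $m$ walls, the probability that some $g$ matches both $(u,v)$ and $(u',v')$ is at most $C^22^{-m/2}$.

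There is $\kappa>0$ such that, for large $L$, chambers containing points more than $L/8$ apart are separated by at least $\kappa L$ walls. There are only $O(L^{4e})$ quadruples $(u,v,u',v')$. Hence for large $L$ there is $\alpha$ such that $|a-a'|\le L/8$ whenever $t_g$ is positive at both $(x,y,a,b)$ and $(x',y',a',b')$. In this situation $|b-b'|\le L/8+2r$, and Step 1 follows.

{\em Step 2. The degree argument.}
Let $S$ be the finite set of all $g$ with $t_g\not\equiv0$. For $g\in S$ let $\theta(g)\in Q\times Q$ be the projection of some point of $\{t_g>0\}$. Extend $\theta$ to an affine map $\Delta(S)\to\R^{2e}$. For $p\in D'$ and $q\in Q\times Q$ put
$$\Psi_\epsilon(p,q)=\big(\Phi_\epsilon(t(p,q),p),\ \theta(t(p,q))\big)\in(X\times X)\times\R^{2e}.$$
By Lemma~\ref{prox} and Step 1, this map moves $p$ by at most $r$ and $q$ by at most $L/2$.

Let $V_1\subset X\times X$ be the open unit ball about $(o,o)$, and let $V_2\subset\R^{2e}$ be the open ball of radius $L/2$ about $0$. During the geodesic homotopy from the inclusion to $\Psi_\epsilon$, the boundary of the disk $D'\times Q\times Q$ avoids $V_1\times V_2$. Hence the image of $\Psi_\epsilon$ contains $V_1\times V_2$. Let $\epsilon\to0$ and use Lemma~\ref{prox} and the compactness of $\Delta(S)^{(n)}$. We obtain for each $(w,q)\in V_1\times V_2$ a measure $\mu\in\Delta(S)^{(n)}$ with
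$$\nabla f_\mu(w)=0\qquad\text{and}\qquad\theta(\mu)=q.$$

{\em Step 3. Counting dimensions.}
Fix $q\in V_2$ outside all proper affine subspaces of $\R^{2e}$ spanned by points of $\theta(S)$. For each simplex $\sigma$ of $\Delta(S)^{(n)}$, the convex polytope $\sigma\cap\theta^{-1}(q)$ is empty or has dimension at most $n-2e$. Let $\mathcal A$ be the set of vertices of all these polytopes.

By Carath\'eodory's theorem, each measure from Step 2 with $\theta(\mu)=q$ is a convex combination of at most $n-2e+1$ elements of $\mathcal A$. Theorem~\ref{local}, applied to a small neighborhood of $(o,o)$, gives $n-2e\ge d+\rho(X)$.
\end{proof}

The apartments $\alpha$ and $\beta$ play the role of the two subgroups with trivially intersecting conjugates in the lower bound of Grant, Lupton and Oprea~\cite{GLO}. When $X$ is a point we get $\dTC(\Gamma)=\TC(\Gamma)=2e=2\cd(\Gamma)$.

\begin{cor}\label{lattices}
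If $\Gamma$ is a torsion free uniform lattice in a finite product of semisimple algebraic groups over local fields, then $\dTC(\Gamma)=\TC(\Gamma)=2\cd(\Gamma)$.
\end{cor}
\begin{proof}
The group acts properly and cocompactly on $X\times B$, where $X$ is the symmetric space of the archimedean factors and $B$ is the Bruhat--Tits building of the others. The building is regular and thick, and $\rho(X)=\dim X$. Theorem~\ref{buildings}, or Theorem~\ref{main} if $B$ is a point, gives
$$\dTC(\Gamma)\ge2\dim(X\times B)\ge2\cd(\Gamma)\ge\TC(\Gamma).\qedhere$$
\end{proof}

\subsection{Nilpotent groups}
Here we replace convexity by a count of dimensions of stabilizers, in the spirit of~\cite{FM} and~\cite{Dr1}. A group has {\em unique roots} if $a^m=b^m$ with $m>0$ implies $a=b$. Torsion free nilpotent groups have this property, and so do lattices in exponential solvable Lie groups.

We recall that a torsion free polycyclic group $H$ has a finite classifying space and is a Poincar\'e duality group of dimension $h(H)$ (see~\cite{Br}, VIII). So $H_i(H;\Z_2)$ is nonzero for $i=h(H)$ and zero for $i>h(H)$.

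\begin{thm}\label{nil}
If $\Gamma$ is a polycyclic group with unique roots, then
$$\dTC(\Gamma)=\TC(\Gamma)=2h(\Gamma)-h(\mathcal Z(\Gamma)).$$
\end{thm}
\begin{proof}
Put $d=h(\Gamma)$ and $z=h(\mathcal Z(\Gamma))$. If $a^m$ commutes with $b$, then $(bab^{-1})^m=a^m$, so $a$ commutes with $b$. This has two consequences. First, the centralizer of a subset has infinite index, and hence smaller Hirsch length, in every strictly larger subgroup. Second, $\Gamma/\mathcal Z(\Gamma)$ is torsion free. Then $G/\mathcal Z(\Gamma)$ is torsion free, and Theorem~\ref{Grant} gives $\TC(\Gamma)\le2d-z$.

Assume that $n=\dTC(\Gamma)<2d-z$, and put $K=\Delta(\Gamma)^{(n)}$. We write $H^G_*$ for the homology of the Borel construction with coefficients in $\Z_2$. By Proposition~\ref{equiv} there is a $G$-map $EG\to K$. So the homomorphism $H^G_{2d}(K)\to H_{2d}(G;\Z_2)\ne0$ is surjective.

If $(a,b)\in G$ preserves a simplex $\sigma$ of $K$, then some power of it fixes each vertex $x$. Unique roots give $a=xbx^{-1}$, so $(a,b)$ fixes $\sigma$ pointwise. Let $x$ be a vertex of $\sigma$, and let $C_\sigma$ be the centralizer of the elements $yx^{-1}$, where $y$ runs over the vertices of $\sigma$. Then the stabilizer of $\sigma$ is
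$$G_\sigma=\{(a,x^{-1}ax)\mid a\in C_\sigma\}.$$
The fixed set of $G_\sigma$ in $\Gamma$ is the coset $L_\sigma=A_\sigma x$, where $A_\sigma$ is the centralizer of $C_\sigma$.

The simplices with $C_\sigma\ne\mathcal Z(\Gamma)$ form a $G$-subcomplex $K'$. Every other simplex satisfies $\dim\sigma+h(G_\sigma)\le n+z<2d$. By the equivariant homology spectral sequence (\cite{Br}, VII.7) we have $H_{2d}^G(K,K')=0$. Hence $H^G_{2d}(K')\to H_{2d}(G;\Z_2)$ is surjective.

Let $\mathcal L$ be the $G$-poset of all cosets $Ax$, where $A\ne\Gamma$ is the centralizer of a subset. The assignment $\sigma\mapsto L_\sigma$ preserves inclusions, so it defines a $G$-map from $K'$ to the order complex $|\mathcal L|$.

A $j$-simplex of $|\mathcal L|$ is a chain $A_0x\subsetneq\dots\subsetneq A_jx$. Since $A_j\ne\Gamma$, we have $h(A_0)\le d-j-1$. The stabilizer of $A_0x$ meets $\Gamma\times1$ in $A_0\times1$, so its Hirsch length is at most $2d-j-1$. The same spectral sequence gives $H_{2d}^G(|\mathcal L|)=0$. This is a contradiction, since our surjection factors through this group.
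\end{proof}

For example, the Heisenberg manifold of dimension $2m+1$ has $\dTC=\TC=4m+1$.

\begin{question}
Is $\TC(\Gamma)=2\cd(\Gamma)$ for torsion free nonuniform lattices in semisimple groups? Is $\TC(M)=2\dim M$ for every closed aspherical manifold with $\chi(M)\ne0$?
\end{question}

\section{Further examples: positive simplicial volume}

We write $\|N\|$ for the simplicial volume. It is multiplicative under finite covers, positive for products of closed hyperbolic manifolds, and satisfies $\|N\|\ge|\deg\phi|\,\|M\|$ for $\phi:N\to M$~\cite{Gro}. As Cohen and Vandembroucq do in~\cite{CV2}, we evaluate the top power of $\mathfrak v$ in the homology of the fundamental group.

\begin{thm}\label{volume}
For every $d\ge5$ there is a closed orientable $d$-manifold $N$ with $\|N\|>0$ and $\TC(N)<2d$.
\end{thm}
\begin{proof}
Let $Y$ be a hyperbolic integral homology $3$-sphere, and let $P$ be a closed oriented hyperbolic manifold of dimension $d-3$. Let $T$ be the mapping torus of the flip of $Y\times Y$, and let $j:Y\times Y\to T$ be the inclusion of the fiber. The flip has degree $-1$, so $2j_*[Y\times Y]=0$. Put $i(c)=j(y_0,c)$ and $z=i_*[Y]\in H_3(T;\Z)$.

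There are a closed connected oriented $d$-manifold $N$ and a map $\phi:N\to T\times P$ which is an isomorphism on $\pi_1$ and satisfies $\phi_*[N]=2z\times[P]$. Indeed, take the connected sum of two copies of $Y\times P$. Add summands $S^1\times S^{d-1}$ to make the map surjective on $\pi_1$, and kill the kernel by surgery on circles.

Consider the double cover $Y\times Y\times S^1\times P$ of $T\times P$ and the induced cover $N'\to N$. The transfer of $z$ is the sum of the fundamental classes of the two factors $Y$. So projection to the first $Y$ and to $P$ gives a map $N'\to Y\times P$ of degree $2$. Hence $\|N\|>0$.

Define $u:Y\times Y\to T\times T$ by $u(a,c)=(j(a,c),i(c))$. The diagonal of $Y$ represents $[Y]\times1+1\times[Y]$, and so
$$u_*[Y\times Y]=j_*[Y\times Y]\times1+z\times z.$$
Thus $4u_*[Y\times Y]=2z\times2z$. Let $F=Y\times Y\times P\times P$, and define $\bar u:F\to(T\times P)^2$ by
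$$\bar u(a,c,p,p')=\big((j(a,c),p),(i(c),p')\big).$$
Then $(\phi\times\phi)_*[N\times N]=\pm4\bar u_*[F]$.

The coordinates $(a,p,p')$ range over a manifold of dimension $2d-3$. Cover it by $2d-2$ open sets that are contractible in it. On the preimage in $F$ of each of these sets, $\bar u$ is homotopic to a map into the diagonal, so $\bar u^*\mathfrak v$ vanishes there. Hence $\bar u^*\mathfrak v^{2d}=0$, and therefore $\mathfrak v^{2d}\cap(\phi\times\phi)_*[N\times N]=0$.

The map $\phi\times\phi$ induces an isomorphism on $H_0$ with any local coefficients. By Poincar\'e duality $\mathfrak v^{2d}=0$ on $N\times N$. Theorem~\ref{CF} gives $\TC(N)<2d$.
\end{proof}

Since $\|N\times N\|\ge\|N\|^2>0$, Gromov's vanishing theorem~\cite{Gro} shows that $N\times N$ cannot be covered by $2d$ amenable open sets. So the reduced amenable category of $N\times N$ is $2d>\TC(N)$. By the product inequality, the difference is at least $m$ for the power $N^m$. On the other hand, the double cover $N'$ has $\dTC(N')=\TC(N')=2d$ by Corollary~\ref{maximal}.

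\end{document}
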